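\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Thermodynamic Langevin Equations and the Accuracy of Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic Langevin equations (TLEs) drive the macrostates of a small system with entropic forces and additive noise. When the entropy comes from the partition function, their steady state generally differs from the Gibbs ensemble. We find all reservoir-independent mobilities for which an It\^o equation with the classical entropic force samples the ensemble exactly, at any system size. We then determine how accurate additive noise can be. If its steady state is within $\eta$ of the ensemble for all reservoirs, the Gaussian distribution of the linear theory is already within $C\eta\ln(2+1/\eta)$, where $C$ depends only on the number of fluctuating variables. The logarithm is absent for one variable and cannot be removed for two or more. The bound follows from a sharp inequality between skewness and the distance from mode to mean, valid for every concave fundamental equation. The exact TLEs give the microscopic energy dynamics of a thermostatted ideal gas, the classical entropy production between two reservoirs, and the correct distribution of a colloidal particle under constant force.
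\end{abstract}

\maketitle

\section{Introduction}

Experiments on single molecules and colloids have made the full distribution of thermodynamic fluctuations an object of measurement \cite{hill,seifert}. At these scales the distribution is seldom Gaussian, and its mean and mode need not agree. A useful theory should describe such features while retaining the fundamental equations and forces of classical thermodynamics.

The link between entropy and probability goes back to Einstein \cite{einstein} and was developed systematically by Greene and Callen \cite{greene}. Stochastic equations for macroscopic variables were derived by Green \cite{green} and Zwanzig \cite{zwanzig}, and have been reconsidered since \cite{itami}. Porporato, Calabrese, and Rondoni \cite{pcr} wrote the generalized Gibbs ensembles in potential form and obtained thermodynamic Langevin equations (TLEs), with entropic drift and additive noise. These reproduce the ensembles if the entropy is the logarithm of the density of states. In their examples, however, the entropy comes from the partition function. They found that the energy variance of an ideal gas then exceeds its thermodynamic value, and left the matter open.

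Here we treat this discrepancy for general systems. We first isolate the function that separates the two entropies (Sec.~II) and use it to make the TLEs exact (Sec.~III). The main result (Sec.~IV) concerns the original additive form. Measured by the worst error over all reservoirs, it improves on the linear Gaussian theory by at most a logarithmic factor, and by at most a constant factor if only one variable fluctuates. Both orders are optimal.

The closest earlier results concern exact identities. The isometric and isotensional ensembles agree for a free Gaussian chain and differ for other finite polymers \cite{sinha,dutta}. In one dimension, Daniels \cite{daniels} identified the laws with an exact renormalized saddle-point approximation. Kontsevich and Odesskii \cite{ko} studied a formal multidimensional version. Letac, Mattner, and Piccioni \cite{lmp} characterized Gaussian exponential families through their medians or their symmetry. We know of no earlier bound on non-Gaussianity in terms of an approximate agreement between mean and mode.

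We restrict attention to finitely many continuous macrostates and set the Boltzmann constant to one. No independence, mixing, or large-size assumption is made. Secs.~V and VI return to the ideal gas, heat transfer, and the colloidal particle.

\section{Gibbs Ensembles and Their Potentials}

\subsection{Canonical Fundamental Equation}

Let $x\in\R^n$ collect the fluctuating extensive variables and $y$ the conjugate intensive variables of the reservoir. The density of states $\Omega$ is smooth and positive on an open convex set $\mathcal D$ and vanishes elsewhere. The Gibbs ensemble is
\begin{equation}
p_y(x)=\Omega(x)e^{-y\cdot x-\Phi(y)},\quad \Phi(y)=\ln\!\int\!\Omega\,e^{-y\cdot x}dx .
\end{equation}
We assume that the admissible $y$, those with finite $\Phi$, form a nonempty open set. The canonical fundamental equation is
\begin{equation}
S(x)=\inf_y\,[y\cdot x+\Phi(y)].\label{eq:S}
\end{equation}
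By the theory of regular exponential families \cite[Chap.~9]{bn}, which does not need smoothness of $\Omega$, the function $S$ is smooth and strictly concave on $\mathcal D$. The mean $X(y)$ of $p_y$ is a diffeomorphism onto $\mathcal D$ and solves the equation of state $\nabla S(X)=y$. The covariance is $-[\nabla^2S(X)]^{-1}$. Since supporting hyperplanes have zero probability, $S\to-\infty$ at $\partial\mathcal D$.

\subsection{Width of the Ensembles}

The potential entropy generation of Ref.~\cite{pcr} is
\begin{equation}
\Sigma(x,y)=y\cdot x-S(x)+\Phi(y)\ge0 .
\end{equation}
In terms of it,
\begin{equation}
p_y(x)=\frac{e^{-\Sigma(x,y)}}{W(x)},\qquad W(x)=\frac{e^{S(x)}}{\Omega(x)} .\label{eq:W}
\end{equation}
The function $W$ does not depend on the reservoir. Taking $y=\nabla S(x)$ shows that $1/W(x)$ is the height, at its own mean, of the ensemble centered at $x$. Thus $W$ measures the volume explored by the fluctuations.

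\section{Exact Thermodynamic Langevin Equations}

We write the TLE of Ref.~\cite{pcr} with the sign and noise intensity that make $e^{-\Sigma}$ stationary,
\begin{equation}
dx=(\nabla S-y)\,dt+\sqrt2\,dB,\label{eq:add}
\end{equation}
where $B$ is a Wiener process. Its steady state is
\begin{equation}
q_y(x)\propto e^{S(x)-y\cdot x}\propto W(x)\,p_y(x).\label{eq:q}
\end{equation}
To keep the classical force and recover $p_y$, we allow a smooth, symmetric, positive definite mobility $M(x)$, independent of $y$, in the It\^o equation
\begin{equation}
dx=M(\nabla S-y)\,dt+\sqrt{2M}\,dB .\label{eq:TLE}
\end{equation}
\emph{The ensemble $p_y$ is stationary for every admissible $y$ if and only if}
\begin{equation}
M=WA,\qquad \nabla\cdot A=0 .\label{eq:M}
\end{equation}

Indeed, put $A=M/W$. Then $Mp_y=Ae^{-\Sigma}$, and the probability current is
\begin{equation}
M(\nabla S-y)p_y-\nabla\cdot(Mp_y)=-e^{-\Sigma}\,\nabla\cdot A .
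\end{equation}
Its divergence vanishes when
\[
\nabla\cdot(\nabla\cdot A)+(\nabla S-y)\cdot(\nabla\cdot A)=0 .
\]
The left side is affine in $y$, so it vanishes on an open set of reservoirs exactly when $\nabla\cdot A=0$. The current is then zero, and detailed balance holds.

Zero-flux boundaries correspond to the Dirichlet form $\int\nabla F\cdot A\nabla F\,e^{-\Sigma}dx$ on $L^2(p_y)$, with maximal domain. This form is closed because its coefficients are locally bounded above and below, and it vanishes exactly on constants. Probability is therefore conserved. By the spectral theorem and $L^1$ contraction, every initial density converges to $p_y$.

The choice $A=I$ is always available, and for $n=1$ it is unique up to the unit of time. It gives the trajectories of (\ref{eq:add}), traversed at the state-dependent rate $W$. The effect of state-dependent diffusion on a steady state is well known \cite{lau}, as is its use in sampling \cite{roberts}. Equation~(\ref{eq:M}) identifies the choices for which the classical force needs no correction. It concerns equilibrium and does not imply that a given microscopic dynamics projects onto (\ref{eq:TLE}).

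\section{Accuracy of Additive Noise}

\subsection{Main Bounds}

Let $S$ now be any upper semicontinuous concave function for which $q_y\propto e^{S-y\cdot x}$ can be normalized for some $y$. Suprema will run over all such $y$. Let $a_y$ and $\chi_y$ be the mean and covariance of $q_y$, and $g_y$ the Gaussian with the same moments. The thermodynamic equilibrium state $X(y)$ is the mode of $q_y$. Define
\begin{align}
\eps&=\sup_y\big|\chi_y^{-1/2}[a_y-X(y)]\big|,\\
s&=\sup_{y,\,|e|=1}\big|\big\langle[e\cdot\chi_y^{-1/2}(x-a_y)]^3\big\rangle_{q_y}\big|,\\
\delta&=\sup_y\|q_y-g_y\|_1 .
\end{align}
If the mode is not unique, the first supremum includes all modes. Thus $\eps$ is the largest violation of the equation of state by the averages, in standard deviations, while $s$ and $\delta$ measure non-Gaussianity. Throughout, $C$ is a positive constant that may change from line to line and, unless stated otherwise, depends only on $n$.

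\emph{For every such fundamental equation,}
\begin{equation}
s+\delta\le C\,\omega_n(\eps),\label{eq:main}
\end{equation}
\emph{where $\omega_n(0)=0$ and}
\begin{equation}
\omega_1(\eps)=\eps,\qquad \omega_n(\eps)=\eps\ln(2+1/\eps)\quad(n\ge2).
\end{equation}

If $S=\ln\Omega$ is concave, $\eps$ measures the disagreement between the microcanonical and canonical equations of state, and (\ref{eq:main}) turns their approximate equivalence into a Gaussian limit theorem with a rate. If $S$ is the canonical entropy (\ref{eq:S}), we can compare the additive TLE with the true ensemble. Let $g^0_y$ be the Gaussian of the linear theory, with mean $X(y)$ and covariance $-[\nabla^2S(X)]^{-1}$.

\emph{For every system of Sec.~II, with $\eta=\sup_y\|p_y-q_y\|_1$,}
\begin{equation}
\sup_y\|p_y-g^0_y\|_1\le C\,\omega_n(\eta).\label{eq:cor}
\end{equation}
\emph{In neither (\ref{eq:main}) nor (\ref{eq:cor}) can $\omega_n$ be replaced by a function of smaller order at zero.}

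In particular, the additive TLE is exact only for Gaussian ensembles. Since $C$ is independent of system size, $\eta$ also stays away from zero along any sequence of systems whose fluctuations remain non-Gaussian for some reservoir, as at phase coexistence.

For the proofs, put $\varphi=-S$ and $\theta=-y$, label $q$ by $\theta$, and denote the convex conjugate by a star. Define
\begin{equation}
\Lambda(\theta)=\ln\!\int\! e^{\theta\cdot x-\varphi}dx,\quad \psi=\Lambda^*,\quad c=\Lambda-\varphi^* .
\end{equation}
The domain $\Theta$ of $\Lambda$ is the interior of that of $\varphi^*$, since both consist of the $\theta$ for which $\varphi-\theta\cdot x$ is coercive. The facts of Sec.~II\,A apply to $-\psi$. In particular, $H=\nabla^2\psi$ at the mean $a=\nabla\Lambda(\theta)$ is the inverse of $\chi=\nabla^2\Lambda(\theta)$. Also $c(\theta)=-\ln\max q_\theta$, and the subgradients of $\varphi^*$ are the modes. Consequently,
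\begin{equation}
c\ \text{is $\eps$-Lipschitz in the Riemannian metric }\chi .\label{eq:lip}
\end{equation}

The quantities $\eps,s,\delta$ are unchanged by affine maps of $x$ and by adding an affine function to $S$. We can therefore \emph{standardize} at any reservoir, so that it becomes $\theta=0$, with zero mean, unit covariance, and $\Lambda(0)=0$. Every log-concave density with zero mean and unit covariance obeys \cite[Theorem~2]{kim}
\begin{equation}
q(x)\le Ce^{-|x|/C},\label{eq:env}
\end{equation}
and Chebyshev's inequality gives $\max q\ge1/C$. In particular $s\le C$.

\subsection{Coinciding Mean and Mode}

We first show that constant $c$ forces $\varphi$ to be quadratic. By (\ref{eq:lip}), this includes the case $\eps=0$.

Two facts on the Monge--Amp\`ere equation are needed. The first is the J\"orgens--Calabi--Pogorelov theorem in the form of Ref.~\cite[Theorem~1.1]{cl}: a convex viscosity solution of $\det\nabla^2u=\mathrm{const}>0$ on $\R^n$ is quadratic. For $n=1$ this is elementary.

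The second follows from John's lemma and Aleksandrov's maximum principle \cite[Chaps.~1 and 3]{gut}. Let $u$ be convex and $C^2$ on an open convex domain, tend to $+\infty$ at its boundary, and have $\det\nabla^2u$ between two positive constants. Suppose its minimum is $u(0)=0$, and set $U_t=\{u\le t\}$. Then there is $K\ge1$, depending only on $n$ and those constants, with the following property. For each $t>0$ there is a linear map $\mathsf T_t$ with $\det\mathsf T_t=t^{n/2}$ such that $\mathsf T_t^{-1}U_t$ lies in the ball $|x|\le K$ and contains the $1/K$-neighborhood of $\mathsf T_t^{-1}U_{t/2}$.

It follows that $(1+K^{-2})U_{t/2}\subset U_t$, that is, $u((1+K^{-2})x)\le2u(x)$. Hence the domain is all of $\R^n$ and $u$ grows at most polynomially. Also $-U_t\subset K^2U_t$, so $u(-x)\le K'u(x)$ for a constant $K'$. Define
\[
D(x,a)=u(x)-u(a)-\nabla u(a)\cdot(x-a).
\]
One has $D(x,b)+D(-x,b)=u(x)+u(-x)+2D(0,b)$, with both terms on the left nonnegative. Since any point can be made the minimum by subtracting an affine function, enlarging $K$ gives
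\begin{equation}
D(x,b)\le K[D(x,a)+D(a,b)].\label{eq:tri}
\end{equation}

Now let $c$ be constant on $\Theta$. Closed convex functions that agree on the common interior of their domains are equal, so $\varphi^*=\Lambda-c$ and $\varphi=\psi+c$. Thus $\varphi$ is smooth, diverges at the boundary of its domain, and has Hessian $H$. With $D$ formed from $\varphi$, the ensemble with mean $a$ is
\begin{equation}
e^{-c-D(x,a)}.\label{eq:kernel}
\end{equation}
Its maximum is $e^{-c}$ for every $a$. By (\ref{eq:env}) and the lower bound on $\max q$, $\det H$ lies between two positive constants. The preceding facts therefore apply to $\varphi$. We normalize it to have minimum $\varphi(0)=0$.

\emph{Large-scale limit.} The functions $\varphi_t(x)=\varphi(\mathsf T_tx)/t$ satisfy
\begin{equation}
|x|/K-1\le\varphi_t(x)\le C(1+|x|)^m,\label{eq:growth}
\end{equation}
with constants independent of $t$. Convexity gives a similar upper bound for $|\nabla\varphi_t|$. Along a sequence of integers $t\to\infty$, they converge locally uniformly to a convex function $\varphi_\infty$. Normalization of (\ref{eq:kernel}) reads
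\begin{equation}
t^{n/2}\!\int e^{-tD_t(x,a)}dx=e^c\quad\text{for all }a,\label{eq:scaled}
\end{equation}
where $D_t$ is formed from $\varphi_t$.

We pass to the limit as for a monotone approximation scheme \cite{bs}. Suppose that $\varphi_\infty$ minus a quadratic with Hessian $Q>0$ has a strict local maximum. For large $t$, $\varphi_t$ minus the same quadratic has a maximum at a nearby point $a$. On a ball of fixed radius around $a$,
\[
D_t(x,a)\le\tfrac12(x-a)\cdot Q(x-a).
\]
Letting $t\to\infty$ in (\ref{eq:scaled}) gives $\det Q\ge(2\pi)^ne^{-2c}$. At a strict local minimum the bound on $D_t$ is reversed. By convexity, $D_t$ then grows at least linearly outside the ball, so that region contributes $o(1)$, and $\det Q\le(2\pi)^ne^{-2c}$. Thus $\varphi_\infty$ solves $\det\nabla^2\varphi_\infty=(2\pi)^ne^{-2c}$ in the viscosity sense. Hence
\begin{equation}
\varphi_\infty(x)=\tfrac12x\cdot Qx\quad\text{for some }Q>0 .\label{eq:blow}
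\end{equation}

\emph{An auxiliary Markov chain.} To carry this information back to $\varphi$, start at $x_0=0$ and draw $x_{j+1}$ from the ensemble (\ref{eq:kernel}) with mean $x_j$. We need the following bound for every $m$:
\begin{equation}
\sup_k\E[(\varphi(x_k)/k)^m]<\infty.\label{eq:mom}
\end{equation}
Convexity gives $D(a+z/2,a)\le D(a+z,a)/2$. The step $G_j=D(x_{j+1},x_j)$ therefore satisfies $\E[e^{G_j/2}|x_j]\le2^n$, and so $\E[G_j|x_j]\le2n$. Since $x_j$ is a martingale, a chain started at any $a$ has
\[
\E[D(x_{j+1},a)|x_j]=D(x_j,a)+\E[G_j|x_j].
\]
Doob's inequality bounds the probability of $\max_{j\le k}D(x_j,a)>kr$ by $2n/r$.

Let $P_k(r)$ be the probability that $\max_{j\le k}\varphi(x_j)>kr$. Following Hoffmann-J{\o}rgensen \cite{hj}, restart the chain at the first time $\tau$ when $\varphi(x_\tau)>kr$. If all steps $G_j$ and all later values $D(x_j,x_\tau)$ are at most $kr$, two applications of (\ref{eq:tri}) give $\varphi(x_j)\le3K^2kr$. For $r\ge2$, the probability that one of the $k$ steps exceeds $kr$ is at most $k2^ne^{-kr/2}\le2^ne^{-r/2}$. Hence
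\begin{equation}
P_k(3K^2r)\le\frac{2n}{r}P_k(r)+2^ne^{-r/2}.
\end{equation}
By induction on $m$, $P_k(r)=O(r^{-m})$ for every $m$, uniformly in $k$. This proves (\ref{eq:mom}).

Put $\theta_j=\nabla\varphi(x_j)$. Integration by parts in (\ref{eq:kernel}) is justified by polynomial growth and exponential decay. It shows that $\theta_j$ is also a martingale and that, conditionally on $x_j$,
\begin{align*}
\mathrm{Cov}(x_{j+1},\theta_{j+1})&=I,\\
\mathrm{Cov}(\theta_{j+1})&=\E[H(x_{j+1})|x_j].
\end{align*}
Together with $\mathrm{Cov}(x_{j+1})=H(x_j)^{-1}$, these give
\begin{align}
\Gamma(x_j)&:=\mathrm{Cov}\big(\theta_{j+1}-H(x_j)x_{j+1}\big)\nonumber\\
&=\E[H(x_{j+1})|x_j]-H(x_j)\ge0 ,\label{eq:CR}
\end{align}
which is the Cram\'er--Rao inequality. The Brascamp--Lieb inequality \cite{bl} bounds the covariance of a density $e^{-u}$, with $\nabla^2u>0$, by the average of $(\nabla^2u)^{-1}$. Here it reads
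\begin{equation}
H(x_j)^{-1}\le\E[H(x_{j+1})^{-1}|x_j].
\end{equation}
The same pair of inequalities was used in entropic optimal transport by Chewi and Pooladian \cite{cp}. Both $\E H(x_j)$ and $\E H(x_j)^{-1}$ are thus nondecreasing. Summing the martingale increments,
\begin{align}
\E[x_kx_k^\top]&\ge kH(0)^{-1},\qquad \E[x_k\theta_k^\top]=kI,\nonumber\\
\E[\theta_k\theta_k^\top]&\ge k[H(0)+\Gamma(0)].
\end{align}

Set $\xi=\mathsf T_k^{-1}x_k$ and $\zeta=\nabla\varphi_k(\xi)=\mathsf T_k^\top\theta_k/k$. Then $\E[\xi\zeta^\top]=I$ and
\begin{equation}
\det\E[\xi\xi^\top]\,\det\E[\zeta\zeta^\top]\ge\frac{\det[H(0)+\Gamma(0)]}{\det H(0)} .\label{eq:det}
\end{equation}
By (\ref{eq:growth}) and (\ref{eq:mom}), each moment of $\xi$ is bounded uniformly in $k$. Along the sequence in (\ref{eq:blow}), convexity gives $\nabla\varphi_k(x)\to Qx$ locally uniformly, so $\E|\zeta-Q\xi|^2\to0$. It follows that $\E[\xi\xi^\top]\to Q^{-1}$ and $\E[\zeta\zeta^\top]\to Q$. The left side of (\ref{eq:det}) tends to one, which forces $\Gamma(0)=0$. By (\ref{eq:CR}), $\nabla\varphi(x)-H(0)x$ is constant, and $\varphi$ is quadratic.

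\subsection{Nearly Gaussian Ensembles}

We next show that $s\to0$ as $\eps\to0$, uniformly over fundamental equations. Take a sequence with $\eps\to0$, each member standardized at an arbitrary reservoir. We use compactness and continuity of conjugation for epi-convergence \cite[Theorems~7.6, 7.17, and 11.34]{rw}. A subsequence of the functions $\varphi$ epi-converges. The domain of the limit has nonempty interior, since otherwise (\ref{eq:env}) would make the total mass tend to zero. The functions therefore converge almost everywhere, and their conjugates converge locally uniformly on the limiting set $\Theta$.

The inequality $\varphi(x)\ge\theta'\cdot x-\varphi^*(\theta')$, for $\theta'$ near $\theta$, gives a common exponentially decaying bound on $e^{\theta\cdot x-\varphi}$. Hence $\Lambda$ and its derivatives also converge on $\Theta$. By (\ref{eq:lip}), the limit has constant $c$, so it is Gaussian. The third moments at the chosen reservoirs tend to zero, as claimed.

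Assume from now on that $\eps$ and $s>0$ are small, and standardize at some reservoir. The definition of $s$ and Legendre duality give, for every vector $e$,
\begin{equation}
|\partial_e^3\Lambda|\le s(\partial_e^2\Lambda)^{3/2},\qquad
|\partial_e^3\psi|\le s(\partial_e^2\psi)^{3/2}.\label{eq:sc}
\end{equation}
Thus $s^2\Lambda/4$ and $s^2\psi/4$ are self-concordant. By Ref.~\cite[Theorem~2.1.1]{nn}, the ball of radius $1/s$ lies in the domain of each, and there
\begin{equation}
\tfrac14I\le\chi,\,H\le4I,\qquad\|\nabla^3\psi\|\le8s .\label{eq:ball}
\end{equation}

Put $f(x)=c(\nabla\psi(x))$, which is $\eps$-Lipschitz in the metric $H$. We claim that
\begin{equation}
0\le\varphi-\psi-f\le8\eps^2 .\label{eq:gap}
\end{equation}
This difference is invariant under standardization, so it suffices to consider $x=0$. There $\psi=0$ and $\varphi=\sup_\theta[c(\theta)-\Lambda(\theta)]$. The bracket is concave, equals $c(0)$ at the origin, and is at most $c(0)+2\eps|\theta|-|\theta|^2/8$ for $|\theta|\le1$. For $\eps<1/16$ its maximum lies in that ball, and (\ref{eq:gap}) follows.

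Write $\psi=|x|^2/2+w$ and
\[
w_a(z)=w(a+z)-w(a)-\nabla w(a)\cdot z .
\]
The ensemble with mean $a$ has density
\[
q(a+z)=\exp[-|z|^2/2-w_a(z)-(\varphi-\psi)(a+z)].
\]
Fix $a$, allow constants to depend on it, and take $|a+z|\le1/s$. By (\ref{eq:ball}), $|w_a|\le Cs(1+|z|^3)$, $|z|^2/2+w_a\ge|z|^2/8$, and $|f(a+z)-f(a)|\le2\eps|z|$. Expanding the exponential with (\ref{eq:gap}),
\begin{align}
e^{f(a)}q(a+z)={}&e^{-|z|^2/2}[1-w_a(z)]\nonumber\\
&+O(\eps+s^2)\,e^{-|z|^2/16}.\label{eq:exp}
\end{align}
By (\ref{eq:env}), the region $|a+z|>1/s$ contributes $O(s^2)$ to any fixed moment.

Taking $a=0$ and using normalization gives two consequences:
\begin{gather}
\delta\le C(\eps+s),\label{eq:delta}\\
\ln\det H(x)+2f(x)=n\ln2\pi+O(\eps+s).\label{eq:MA}
\end{gather}
The second has been obtained at $x=0$. Its left side is invariant under standardization, so it holds at every $x$ with the same constant.

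\subsection{Origin of the Logarithm}

By (\ref{eq:delta}), and since $\delta\le2$, it remains to prove $s\le C\omega_n(\eps)$. We argue by contradiction and rescaling, in the manner of Simon's proof of the Schauder estimates \cite{simon}.

Suppose that $s/\omega_n(\eps)\to\infty$ along a sequence of fundamental equations. Since $s$ is bounded, $\eps\to0$, and therefore $s\to0$. Moreover $\eps/s\to0$, and for $n\ge2$,
\begin{equation}
(\eps/s)\ln(1/s)\to0 .\label{eq:small}
\end{equation}
Standardize at a reservoir where the skewness in some direction $e$ is at least $s/2$ in modulus, and rotate so that $e$ is fixed.

\emph{Distances of order one.} By (\ref{eq:ball}), a subsequence of $w/s$ converges locally in $C^2$ to a function $Y$ that vanishes at the origin together with its gradient and obeys $\|\nabla^2Y(x)\|\le8|x|$. Let $z$ be a standard Gaussian vector, and form $Y_a$ like $w_a$. For each polynomial $\Pi$, Eq.~(\ref{eq:exp}) implies
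\begin{equation}
\frac{\langle\Pi(x-a)\rangle-\E\Pi(z)}{s}\to-\mathrm{Cov}\big(\Pi(z),Y_a(z)\big),\label{eq:lin}
\end{equation}
where the average is over the ensemble with mean $a$.

For linear $\Pi$ the left side is zero. Gaussian integration by parts then gives $\E\nabla Y(a+z)=\nabla Y(a)$ for all $a$. The Fourier transform of $\nabla Y$ is therefore supported at the origin, so $Y$ is a polynomial. By its growth and its behavior at the origin, it is a homogeneous cubic. The same identity now gives $\nabla\Delta Y=0$, so $Y$ is harmonic.

Choosing $a=0$ and $\Pi=(e\cdot z)^3-3e\cdot z$ in (\ref{eq:lin}) yields $|\partial_e^3Y|\ge1/2$. There is no nonzero harmonic cubic in one dimension, so the proof is complete for $n=1$. For $n\ge2$, we show that $Y$ must persist to distances of order $1/s$, where it is excluded.

\emph{Distances of order $1/s$.} Set $u(x)=s^2\psi(x/s)$, which satisfies (\ref{eq:sc}) with constant one. We claim that, along a subsequence,
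\begin{equation}
u(x)\to|x|^2/2\quad\text{uniformly for }|x|\le1 .\label{eq:top}
\end{equation}
For any unit vector $v$, the function $\ell(\tau)=[\partial_v^2u(\tau v)]^{-1/2}$ has $\ell(0)=1$ and $|\ell'|\le1/2$. For $\tau\ge1$ we thus have $u(\tau v)\ge\tau/8$ and
\[
u(\tau v)\ge\int_0^1\frac{r\,dr}{[\ell(\tau)+r/2]^2}.
\]
The integral diverges as $\ell(\tau)\to0$. Hence, on $\{u\le t\}$, $\tau$ is bounded above and $\ell$ is bounded away from zero, in terms of $t$ alone. Each point of this set is therefore joined to the origin by a segment of length at most some $L(t)$ in the metric $\nabla^2u$.

A symmetric trilinear form attains its norm on the diagonal, so (\ref{eq:sc}) can be integrated along this segment. It gives $e^{-L}I\le\nabla^2u\le e^LI$ and $\|\nabla^3u\|\le e^{3L/2}$ on $\{u\le t\}$. By (\ref{eq:MA}) and the Lipschitz bound on $f$, on the same set
\[
\ln\det\nabla^2u=O(\eps L/s+s)\to0 .
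\]
For each $t$, the functions $\min(u,t)$ are uniformly Lipschitz on $\R^n$. A diagonal subsequence of $u$ thus converges to a convex function with compact sublevel sets, locally in $C^2$ on the open set where the limit is finite. This limit diverges at the boundary of its domain and has Hessian determinant one. By the two facts at the start of Sec.~IV\,B, it is defined on $\R^n$ and is quadratic. Its normalization at the origin gives (\ref{eq:top}).

\emph{Intermediate distances.} For $|x|\le1/s$, Eq.~(\ref{eq:ball}) gives $\ln\det H=\Delta w+O(s^2|x|^2)$. Subtracting (\ref{eq:MA}) at the origin from (\ref{eq:MA}) at $x$,
\begin{equation}
|\Delta w(x)|\le C(\eps|x|+s+s^2|x|^2).
\end{equation}
With a bar denoting the average over unit vectors $v$, define
\[
b(r)=r^{-3}\,\overline{w(rv)Y(v)} .
\]
Since $Y$ is a spherical harmonic of degree three,
\[
(r^{n+5}b')'=r^{n+2}\,\overline{\Delta w(rv)Y(v)} ,
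\]
and $r^{n+5}b'\to0$ as $r\to0$. Integration gives $|b'(r)|\le C(\eps/r+s/r^2+s^2)$. For fixed $R\ge1$ and $0<\rho<1$, a second integration gives
\begin{equation}
|b(\rho/s)-b(R)|\le C[\eps\ln(1/s)+s/R+\rho s].
\end{equation}
Divide by $s$ and pass to the limit. We have $b(R)/s\to\overline{Y^2}$, while $b(\rho/s)/s\to0$ by (\ref{eq:top}). With (\ref{eq:small}), this leaves $\overline{Y^2}\le C(1/R+\rho)$. Since $R$ and $\rho$ are arbitrary, $Y=0$. This contradiction proves (\ref{eq:main}).

\subsection{Comparison with the Gibbs Ensemble}

To deduce (\ref{eq:cor}), let $S$ be the canonical entropy. We may assume $\eta\le1/16$. Standardize $q$ at any reservoir. By (\ref{eq:W}), $p_\theta=e^{c(\theta)}q_\theta/W$, so
\begin{equation}
\int|e^{c(\theta)}/W-1|\,q_\theta\,dx\le\eta .\label{eq:tv}
\end{equation}
By (\ref{eq:env}), there is $r>0$, depending only on $n$, such that $\Lambda(\theta)\le C$ and $\int\min(q_\theta,q_0)\,dx\ge1/2$ for $|\theta|\le r$. Apply (\ref{eq:tv}) at $\theta$ and at $0$ with the common weight $\min(q_\theta,q_0)$. The triangle inequality gives
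\[
|e^{c(\theta)-c(0)}-1|\,(\tfrac12-\eta)\le2\eta .
\]
We may therefore replace $c(\theta)$ by $c(0)$ in (\ref{eq:tv}), at the cost of a constant factor. Since $q_\theta=q_0e^{\theta\cdot x-\Lambda(\theta)}$,
\begin{equation}
\int|p_0-q_0|\,e^{\theta\cdot x}dx\le C\eta\qquad(|\theta|\le r).
\end{equation}
Taking $\theta$ along the positive and negative coordinate axes shows that the means and covariances of $p_0$ and $q_0$ differ by at most $C\eta$. The mean of $p_0$ is the mode of $q_0$, so $\eps\le C\eta$. For small $\eta$, also $\|g_y-g^0_y\|_1\le C\eta$. Then (\ref{eq:cor}) follows from (\ref{eq:main}), the triangle inequality, and the monotonicity and concavity of $\omega_n$.

\subsection{Optimality}

For $n=1$, optimality follows from the ideal gas of Sec.~V. For $n=2$, we adapt the classical construction of a function whose third derivatives are logarithmically larger than the gradient of its Laplacian. Take a small $\lambda>0$, put $R=\lambda^{-1/2}$, and let $\varphi=|x|^2/2+w$, where now
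\begin{equation}
w=\lambda Yh,\quad Y=x_1^3-3x_1x_2^2,\quad h=\frac12\ln\frac{R^2+|x|^2}{1+|x|^2}.
\end{equation}
Differentiation gives $|x|^k|\nabla^kh|\le C$ for $k=1,2,3$, and $|x|^{k+1}|\nabla^kh|\le CR$ for $k=0,1,2$. Since $\Delta Y=0$,
\begin{equation}
\|\nabla^2w\|\le C\sqrt\lambda,\qquad|\nabla\Delta w|\le C\lambda .
\end{equation}
Thus $\varphi$ is convex and all covariances are $I+O(\sqrt\lambda)$.

In the ensemble with mode $a$, the displacement $z=x-a$ has density proportional to $e^{-|z|^2/2-w_a(z)}$, with $|w_a|\le C\sqrt\lambda|z|^2$. Expansion in $w_a$ shows that its mean is
\begin{multline*}
-[\E\nabla w(a+z)-\nabla w(a)]+O(\lambda)\\
=-\frac12\int_0^1\E\nabla\Delta w(a+\sqrt t\,z)\,dt+O(\lambda),
\end{multline*}
uniformly in $a$. Hence $\eps\le C\lambda$.

At $\theta=0$, threefold symmetry makes the mean vanish, so $g_0$ is even. The odd function equal to $\mathrm{sgn}\,Y$ on the unit disk and to zero elsewhere has average zero under $g_0$. Under $q_0$, its average is
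\[
-\lambda\,\E\big[|Y(z)|h(z)\mathbf 1_{|z|\le1}\big]+O(\lambda).
\]
On the disk $h\ge\ln R-\frac12\ln2$, so
\begin{equation}
\delta\ge C^{-1}\lambda\ln(1/\lambda).\label{eq:lower}
\end{equation}
The logarithm in (\ref{eq:main}) is therefore necessary.

For (\ref{eq:cor}), consider the system with $\Omega=e^{-\varphi}$. Its Gibbs ensembles are the distributions just studied, so (\ref{eq:lower}) bounds the left side of (\ref{eq:cor}) from below. Its canonical entropy is $-\psi$, and (\ref{eq:gap}) gives $\ln W=f+O(\lambda^2)$, where $f$ is globally $C\lambda$-Lipschitz. By (\ref{eq:q}), $\eta\le C\lambda$. Adding independent Gaussian variables extends both conclusions to $n>2$.

\section{Ideal Gas and Heat Transfer}

For $N$ monoatomic particles at fixed volume, put $\nu=3N/2$. Then
\begin{equation}
\Omega\propto U^{\nu-1},\qquad S=\nu\ln U+\mathrm{const},\qquad W\propto U .
\end{equation}
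The Gibbs ensemble is a gamma distribution of shape $\nu$, while the additive TLE produces one of shape $\nu+1$, with variance $(\nu+1)T^2$. For $\nu=3/2$, this is the excess variance reported in Ref.~\cite{pcr}. It was suggested there that the free entropy might fail to generate the cumulants of the normalized distribution. Section~IV\,B shows that this failure occurs for every nonquadratic concave fundamental equation.

For the gas, $\eps=(\nu+1)^{-1/2}$ and $s=2\eps$. Moreover $q_y/p_y=U/(\nu T)$ gives $\eta\le\nu^{-1/2}$, whereas the Edgeworth expansion puts $p_y$ at a distance of order $\nu^{-1/2}$ from the Gaussian. The linear bounds for $n=1$ are thus optimal.

With the time unit chosen so that $M=2\gamma TU$, the exact TLE is
\begin{equation}
dU=2\gamma(\nu T-U)\,dt+\sqrt{4\gamma TU}\,dB .
\end{equation}
It\^o's formula gives the same equation for the kinetic energy of particles with Langevin friction $\gamma$ and elastic walls. This equation is familiar from stochastic thermostats \cite{bussi}. In this case, therefore, condition (\ref{eq:M}) also selects the microscopic dynamics.

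Now couple any system of Sec.~II to two reservoirs, with independent noises and mobilities $\kappa_1WI$ and $\kappa_2WI$. The resulting equation is again of the form (\ref{eq:TLE}), and its steady state is the Gibbs ensemble at
\[
\bar y=(\kappa_1y_1+\kappa_2y_2)/(\kappa_1+\kappa_2).
\]
Since $\langle W(\nabla S-\bar y)\rangle=\int\nabla e^{-\Sigma}dx=0$, the mean inflow from the first reservoir, $J=\kappa_1\langle W(\nabla S-y_1)\rangle$, is
\begin{equation}
J=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}\,(y_2-y_1)\int e^{-\Sigma(x,\bar y)}dx .
\end{equation}
The reservoirs gain entropy at the classical rate $J\cdot(y_2-y_1)\ge0$, for any system size and driving strength. For the gas, $\kappa_iW=2\gamma_iT_iU$ gives
\begin{equation}
J=3N\,\frac{\gamma_1\gamma_2}{\gamma_1+\gamma_2}\,(T_1-T_2),
\end{equation}
in agreement with the known result for Brownian particles between two baths \cite{vdb}. Unlike the reinjection protocol of Ref.~\cite{pcr}, this coupling has no maximum current and has an immediate thermodynamic limit.

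\section{Colloidal Particle under Constant Force}

Consider a particle confined to $0<L<L_0$, with potential energy $FL$. Its kinetic energy factors out of the ensemble. For the position, $\Omega=1$, $y=F/T$, and $\Phi=\ln[(1-e^{-yL_0})/y]$. Hence $W=e^S$, and the exact TLE is
\begin{equation}
dL=e^{S}\Big(\frac{dS}{dL}-\frac FT\Big)dt+\sqrt{2e^{S}}\,dB .
\end{equation}
Its steady state is the truncated exponential distribution of the microscopic position. The macroscopic and microscopic distributions of Ref.~\cite{pcr} thus differ by the factor $W$.

For $L_0\to\infty$ and $F>0$, one has $S=1+\ln L$. The additive TLE then gives the mean position $2T/F$, whereas the exact TLE gives the correct value $T/F$. The nonlinear fundamental equation is compatible with the microscopic statistics once the mobility is chosen as in (\ref{eq:M}).

\section{Conclusions}

Classical entropic forces can generate the exact equilibrium fluctuations of a small system. The mobility must then be the width $W$ of the ensemble times a divergence-free matrix. Computing $W$ requires the density of states, which is determined by the partition function.

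With additive noise, accuracy over all reservoirs is possible only when the fluctuations are nearly Gaussian. Equations~(\ref{eq:main}) and (\ref{eq:cor}) give the optimal order of this restriction for every number of variables. The difference between one and several variables comes from harmonic cubic perturbations of the entropy, which produce skewness without separating mean and mode at first order.

Our constants come from a compactness argument and are not explicit. The bounds also involve the worst case over reservoirs and leave open the best estimate at a single one. Finally, for several variables, equilibrium does not fix the matrix $A$. Determining it from the microscopic coupling would be the next step toward a nonequilibrium theory.

\begin{thebibliography}{99}
\bibitem{hill} T. L. Hill, \emph{Thermodynamics of Small Systems} (Benjamin, New York, 1963).
\bibitem{seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
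\bibitem{einstein} A. Einstein, Ann. Phys. (Leipzig) \textbf{33}, 1275 (1910).
\bibitem{greene} R. F. Greene and H. B. Callen, Phys. Rev. \textbf{83}, 1231 (1951).
\bibitem{green} M. S. Green, J. Chem. Phys. \textbf{20}, 1281 (1952).
\bibitem{zwanzig} R. Zwanzig, Phys. Rev. \textbf{124}, 983 (1961).
\bibitem{itami} M. Itami and S. Sasa, arXiv:1608.00371.
\bibitem{pcr} A. Porporato, S. Calabrese, and L. Rondoni, \emph{Thermodynamic Langevin Equations}, arXiv:2409.00811.
\bibitem{sinha} S. Sinha and J. Samuel, Phys. Rev. E \textbf{71}, 021104 (2005).
\bibitem{dutta} S. Dutta and P. Benetatos, arXiv:1807.10416.
\bibitem{daniels} H. E. Daniels, Biometrika \textbf{67}, 59 (1980).
\bibitem{ko} M. Kontsevich and A. Odesskii, arXiv:2306.02178.
\bibitem{lmp} G. Letac, L. Mattner, and M. Piccioni, arXiv:1708.03789.
\bibitem{bn} O. Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory} (Wiley, Chichester, 1978).
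\bibitem{lau} A. W. C. Lau and T. C. Lubensky, Phys. Rev. E \textbf{76}, 011123 (2007).
\bibitem{roberts} G. O. Roberts and O. Stramer, Methodol. Comput. Appl. Probab. \textbf{4}, 337 (2002).
\bibitem{kim} A. K. H. Kim and R. J. Samworth, Ann. Statist. \textbf{44}, 2756 (2016).
\bibitem{cl} L. Caffarelli and Y. Y. Li, Commun. Pure Appl. Math. \textbf{56}, 549 (2003).
\bibitem{gut} C. E. Guti\'errez, \emph{The Monge--Amp\`ere Equation} (Birkh\"auser, Boston, 2001).
\bibitem{bs} G. Barles and P. E. Souganidis, Asymptotic Anal. \textbf{4}, 271 (1991).
\bibitem{hj} J. Hoffmann-J{\o}rgensen, Studia Math. \textbf{52}, 159 (1974).
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{cp} S. Chewi and A.-A. Pooladian, C. R. Math. \textbf{361}, 1471 (2023).
\bibitem{rw} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis} (Springer, Berlin, 1998).
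\bibitem{nn} Y. Nesterov and A. Nemirovskii, \emph{Interior-Point Polynomial Algorithms in Convex Programming} (SIAM, Philadelphia, 1994).
\bibitem{simon} L. Simon, Calc. Var. Partial Differential Equations \textbf{5}, 391 (1997).
\bibitem{bussi} G. Bussi, D. Donadio, and M. Parrinello, J. Chem. Phys. \textbf{126}, 014101 (2007).
\bibitem{vdb} C. Van den Broeck and M. Esposito, Phys. Rev. E \textbf{82}, 011144 (2010).
\end{thebibliography}

\end{document}
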